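\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Indivisibility of hyperelliptic class numbers]{Indivisibility of class numbers of hyperelliptic curves over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q$ be an odd prime power and let $\ell$ be any prime. We show that for infinitely many $g$ there are $\gg q^{3g/2}/g$ hyperelliptic curves of genus $g$ over $\F_q$ whose class number is not divisible by $\ell$. Up to a logarithm, this is the $3/4$ power of the number of all hyperelliptic curves of that genus. No relation between $q$ and $\ell$ is assumed. The main tool is an exact summation formula for class numbers whose discriminants have a given prime factor.
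\end{abstract}

\maketitle

\section{Introduction}
Let $\F_q$ be a finite field of odd characteristic $p$, and set $A:=\F_q[t]$ and $K:=\F_q(t)$. A non-zero polynomial $D\in A$ is \emph{imaginary} if its degree is odd or its leading coefficient is not a square. For such $D$, let $h(D)$ be the order of the Picard group of $A[\sqrt D]$. If $D$ is square-free and non-constant, and $J$ is the Jacobian of the curve $y^2=D(t)$, then $h(D)$ equals $\#J(\F_q)$ or $2\,\#J(\F_q)$ according as $\deg D$ is odd or even \cite[Ch.~14]{Rosen}. For a prime $\ell$ we consider
\[
B_\ell(k):=\#\{D\in A \text{ square-free and imaginary}:\ \deg D=k,\ \ell\nmid h(D)\}.
\]

The Cohen--Lenstra heuristics for function fields \cite{FW} predict that $B_\ell(k)\gg q^k$ when $\ell$ is odd. For $\ell=3$ and $p\geq 5$, a positive proportion of class numbers are prime to $\ell$ by work of Datskovsky and Wright \cite{DW}. For general odd $\ell\neq p$, results of this strength require $q$ to be large in terms of $\ell$. They are due to Achter \cite{Achter}, to Ellenberg, Venkatesh and Westerland \cite{EVW}, and to Landesman and Levy \cite{LL}; see \cite{Ell} for a survey. For any given $q$, these theorems apply to only finitely many $\ell$.

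Much less has been proved for the remaining pairs $(q,\ell)$. Byeon \cite{Byeon} showed that infinitely many imaginary quadratic extensions of $K$ have class number prime to a given odd prime, and explicit infinite families were constructed under various hypotheses in \cite{Ich, PR, Daub}. Over $\Q$ the corresponding theorem is due to Hartung \cite{Har}. Kohnen and Ono \cite{KO} made it quantitative by finding $\gg \sqrt X/\log X$ such fields with discriminant down to $-X$. We know of no earlier bound over $K$ which passes the exponent $1/2$ for all $q$ and $\ell$. Our main result gives the exponent $3/4$.

\begin{theorem}\label{thm:main}
Let $q$ be odd and let $\ell$ be any prime. For every $n\geq 3$ there is an integer $k$ with $n\leq k\leq 3n$ such that
\[
B_\ell(k)\geq \frac{q^{3k/4}}{10k}.
\]
\end{theorem}

A hyperelliptic curve over $\F_q$ of genus $g\geq 2$ arises from fewer than $q^4$ square-free polynomials $D$, each of degree $2g+1$ or $2g+2$. So for infinitely many $g$ there are $\gg q^{3g/2}/g$ such curves with $\ell\nmid\#J(\F_q)$ (implied constants depend only on $q$). Theorem~\ref{thm:main} falls short of the predicted positive proportion, and we do not prove its bound in every degree $k$.

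For $\ell\neq p$ the theorem comes from an identity. Define the Hurwitz class number
\begin{equation}\label{eq:Hdef}
H(D):=\sum_{\substack{f \text{ monic}\\ f^2\mid D}} h(D/f^2)
\end{equation}
for imaginary $D$, and put $H(D):=0$ for all other $D\in A$. Let $K_\infty:=\F_q(\!(1/t)\!)$, let $\zeta_p:=\exp(2\pi i/p)$, and define a character of $K_\infty$ by
\[
e\Big(\sum a_j t^j\Big):=\zeta_p^{\Tr_{\F_q/\F_p}(a_{-1})}.
\]
By a \emph{prime} of $A$ we mean a monic irreducible polynomial. For a prime $N$ and an integer $d\geq 1$, set
\[
\Kl(a;N):=\sum_{s\in (A/N)^\times} e\Big(\frac{s+as^{-1}}{N}\Big),
\qquad
M_d:=\frac{q^{2d}-1}{q^2-1}.
\]

\begin{theorem}\label{thm:sum}
Let $N$ be a prime of degree $d$, let $\beta\in A$ be coprime to $N$, and let $n\geq d-2$. Then
\[
\sum_{\substack{\deg m\leq n\\ m\equiv \beta \ (\mathrm{mod}\ N)}} H(Nm)
= q^{\lfloor (3n+5-5d)/2\rfloor}
\Bigg( M_d-\sum_{\substack{m\neq 0\\ \deg m\leq 2d-3-n}} H(Nm)\Kl\Big(\frac{\beta m}{4};N\Big)\Bigg).
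\]
\end{theorem}

In both sums $m$ runs over polynomials which need not be monic. This is a formula of Voronoi type; see \cite{BC} for such a formula for the classical Hurwitz class numbers. Two features matter here. Both sides are finite sums, so they can be reduced modulo $\ell$. Moreover, the discriminants on the right are again multiples of $N$. A first consequence is an analogue of the bound of Kohnen and Ono, which holds at every scale.

\begin{theorem}\label{thm:sqrt}
Let $\ell\neq p$ be prime. If $\ell\nmid M_d$, then every prime of degree $d$ divides a square-free imaginary $D$ with $\deg D<2d$ and $\ell\nmid h(D)$. Consequently
\[
\sum_{k\leq n}B_\ell(k)\gg \frac{q^{n/2}}{n}\qquad\text{as } n\to\infty.
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} plays the two sides of the formula against each other. Suppose that few discriminants of degree at most $4d/3$ have class number prime to $\ell$. Then for many $N$ the sum on the right vanishes modulo $\ell$ when $n$ is about $5d/3$, and only $M_d$ survives. Every pair $(N,\beta)$ with such an $N$ then yields a discriminant of degree at most $8d/3$ whose class number is prime to $\ell$.

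Several ingredients have precedents. Counting discriminants through a large prime factor is the device of Kohnen and Ono \cite{KO}. Wiles \cite{Wiles} used quaternion algebras and trace formulas to prescribe local behavior in Hartung's theorem. Our ternary lattices are sublattices of the function field analogues \cite{WY} of those studied by Gross \cite{Gross}.

Section~\ref{sec:back} collects the facts which we need. Theorem~\ref{thm:sum} is proved in Section~\ref{sec:sum}, and the applications occupy the last two sections. The prime $\ell=p$ requires a separate argument, which is given at the end.

\section{Background}\label{sec:back}
Let $D$ be imaginary, and write $D=D_0f^2$ with $D_0$ square-free and $f$ monic. Then $D_0$ is imaginary and $A[\sqrt{D_0}]$ is the maximal $A$-order of $K(\sqrt D)$. The orders containing $A[\sqrt D]$ are those which appear in \eqref{eq:Hdef}. The Picard group of each of them surjects onto that of the maximal order, so
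\begin{equation}\label{eq:div}
h(D_0)\mid H(D).
\end{equation}

Let $N$ be a prime of degree $d$, and let $\B$ be the quaternion algebra over $K$ which is ramified exactly at $N$ and $\infty$. Fix a maximal $A$-order of $\B$, and let $R_1,\dots,R_c$ be the left orders of representatives for its right ideal classes. These are maximal orders with finite unit groups, and we set $w_i:=[R_i^\times:\F_q^\times]$. We require two formulas of Eichler.

\begin{proposition}\label{prop:eichler}
With this notation the following hold.
\begin{enumerate}
\item $\displaystyle \sum_{i=1}^c \frac1{w_i}=\frac{q^d-1}{q^2-1}$.
\item If $m\in A$ is coprime to $N$, then
\[
\sum_{i=1}^c \frac{\#\{x\in R_i:\ x^2=Nm\}}{w_i}=H(Nm).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is the mass formula; see \cite{Gek} or \cite{WY}. In the second, both sides vanish if $Nm$ is not imaginary, since a quadratic field which is split at $\infty$ does not embed in $\B$. So suppose that $Nm$ is imaginary, and let $\mathcal O$ be an order containing $A[\sqrt{Nm}]$.

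By the trace formula \cite[III, Th.~5.11]{Vig}, the sum over $i$ of the number of $R_i^\times$-conjugacy classes of optimal embeddings $\mathcal O\to R_i$ is the class number of $\mathcal O$ times the product of the local embedding numbers at the primes of $A$. Each local number is $1$, because $R_i$ is maximal and $\mathcal O$ is maximal and ramified at $N$ \cite[II, \S 3]{Vig}. We have $\mathcal O^\times=\F_q^\times$, so each conjugacy class consists of $w_i$ embeddings. Finally, an element $x\in R_i$ with $x^2=Nm$ is the same thing as an optimal embedding of exactly one such $\mathcal O$. Summing over $\mathcal O$ gives the result.
\end{proof}

Next we recall Poisson summation. Under the pairing $e(xy)$ on $K_\infty$, the ring $A$ is its own annihilator, and the annihilator of $\{\deg x\leq r\}$ is $\{\deg y\leq -r-2\}$. Let $V_\infty$ be a finite-dimensional $K_\infty$-space with a non-degenerate symmetric bilinear form $b$, and write $\perp$ for annihilators under $e(b(x,y))$. If $\Gamma$ is an $A$-lattice of full rank, then $\Gamma^\perp$ is the dual lattice $\Gamma^*:=\{y:\ b(\Gamma,y)\subseteq A\}$.

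\begin{lemma}\label{lem:poisson}
Suppose that $\Gamma\subseteq\Gamma^*$, and that $U\subseteq V_\infty$ is a compact open subgroup with $U^\perp\subseteq U$. Then for every $v\in V_\infty$ we have
\[
\#\big((v+\Gamma)\cap U\big)=\left(\frac{[U:U^\perp]}{[\Gamma^*:\Gamma]}\right)^{1/2}\sum_{y\in\Gamma^*\cap U^\perp}e(b(v,y)).
\]
\end{lemma}

This is the Poisson formula for the characteristic function of $U$. In the self-dual measure, $U$ has volume $[U:U^\perp]^{1/2}$ and $\Gamma$ has covolume $[\Gamma^*:\Gamma]^{1/2}$.

We also use two elementary facts. The number $\pi(d)$ of primes of degree $d\geq 2$ satisfies
\begin{equation}\label{eq:primes}
\pi(d)\geq \frac1d\Big(q^d-\sum_{j\leq d/2}q^j\Big)\geq\frac{q^d}{2d}.
\end{equation}
Since $M_{d+1}=q^2M_d+1$, we have
\begin{equation}\label{eq:coprime}
\gcd(M_d,M_{d+1})=1.
\end{equation}
For the prime $\ell=p$ we need the minimum distance of the generalized Reed--Muller codes \cite{KLP}.

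\begin{lemma}\label{lem:RM}
Let $0\leq a\leq r$ be integers. Suppose that $\Phi\in\F_q[X_1,\dots,X_r]$ has total degree at most $a(q-1)$ and is non-zero at some point of $\F_q^r$. Then $\Phi$ is non-zero at no fewer than $q^{r-a}$ points of $\F_q^r$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:sum}}\label{sec:sum}
Let $V\subseteq\B$ be the three-dimensional space of elements of reduced trace zero, and let $V_\infty:=V\otimes_K K_\infty$. For $x,y\in V_\infty$ define the scalars
\[
Q(x):=\frac{x^2}{N},\qquad b(x,y):=\frac{xy+yx}{2N},
\]
so that $b(x,x)=Q(x)$. We will apply Lemma~\ref{lem:poisson} to the set
\[
U_n:=\{x\in V_\infty:\ \deg Q(x)\leq n\},
\]
where $\deg 0=-\infty$.

\begin{lemma}\label{lem:ball}
For $n\geq -1$ the set $U_n$ is a compact open subgroup, $U_n^\perp=U_{-3-n}$, and
\[
[U_n:U_{-3-n}]=\begin{cases} q^{3n+5}&\text{if $n+d$ is odd,}\\ q^{3n+4}&\text{if $n+d$ is even.}\end{cases}
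\]
\end{lemma}

\begin{proof}
Let $\varepsilon\in\F_q^\times$ be a non-square. The division algebra $\B\otimes_K K_\infty$ has generators $\mathbf i,\mathbf j$ with $\mathbf i^2=\varepsilon$, $\mathbf j^2=t$ and $\mathbf{ij}=-\mathbf{ji}$. In the basis $\mathbf i,\mathbf j,\mathbf{ij}$ of $V_\infty$ we have
\[
Q(x)=\frac{\varepsilon x_1^2+t(x_2^2-\varepsilon x_3^2)}{N}.
\]
The three diagonal coefficients have degrees $a_1=-d$ and $a_2=a_3=1-d$. No leading terms can cancel, since $\varepsilon$ is a non-square and $a_1\not\equiv a_2\pmod 2$. Therefore
\[
U_n=\{x:\ \deg x_j\leq r_j \text{ for all } j\},\qquad r_j:=\left\lfloor\frac{n-a_j}{2}\right\rfloor .
\]
The annihilator of this group is defined by the conditions
\[
\deg y_j\leq -r_j-a_j-2=\left\lfloor\frac{-3-n-a_j}{2}\right\rfloor,
\]
so it is $U_{-3-n}$. The index is $q$ to the power $\sum_j(2r_j+a_j+2)$. Since $2r_j+a_j$ equals $n$ when $n\equiv a_j\pmod 2$ and $n-1$ otherwise, we obtain the stated values.
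\end{proof}

Now let $R$ be one of the orders $R_i$, and define
\[
\Lambda:=\{x\in R\cap V:\ N\mid x^2\}.
\]

\begin{lemma}\label{lem:lattice}
The set $\Lambda$ is an $A$-lattice on which $b$ takes values in $A$. The lattice $\Gamma:=N\Lambda^*$ has the following properties.
\begin{enumerate}
\item We have $\Gamma\subseteq\Lambda$, and the quotient $W:=\Lambda/\Gamma$ is a plane over $A/N$.
\item The reductions of $Q$ and $b$ modulo $N$ factor through $W$, and $Q$ induces on $W$ the norm form of the quadratic extension of $A/N$.
\item We have $\Gamma^*=N^{-1}\Lambda$ and $[\Gamma^*:\Gamma]=q^{5d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use subscripts for completions. At a prime $P\neq N$ we have $R_P\cong M_2(A_P)$, and on matrices of trace zero the form $x^2$ is $x_1^2+x_2x_3$. Since $2N$ is a unit at $P$, the lattice $R_P\cap V_P$ is self-dual for $b$.

At $N$, the order $R_N$ has a basis $1,\mathbf i,\mathbf j,\mathbf{ij}$ with $\mathbf i^2=u$, $\mathbf j^2=N$ and $\mathbf{ij}=-\mathbf{ji}$, where $u$ is a non-square unit. We have
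\[
(x_1\mathbf i+x_2\mathbf j+x_3\mathbf{ij})^2=ux_1^2+N(x_2^2-ux_3^2),
\]
and this is divisible by $N$ exactly when $x_1$ is. So $\Lambda$ is a lattice which agrees with $R\cap V$ away from $N$, and $\Lambda_N$ has the basis $e_1=N\mathbf i$, $e_2=\mathbf j$, $e_3=\mathbf{ij}$. In this basis
\[
Q=uNx_1^2+x_2^2-ux_3^2.
\]
It follows that $\Gamma_N$ has the basis $e_1,Ne_2,Ne_3$, while $\Gamma_P=\Lambda_P$ for $P\neq N$. This proves (1) and (2). Finally, $\Gamma^*=N^{-1}\Lambda^{**}=N^{-1}\Lambda$, and
\[
[N^{-1}\Lambda:\Gamma]=[N^{-1}\Lambda:\Lambda]\,[\Lambda:\Gamma]=q^{3d}\cdot q^{2d}.\qedhere
\]
\end{proof}

Let $\psi(a):=e(a/N)$, which is a non-trivial character of $A/N$. Apply Lemma~\ref{lem:poisson} to $\Gamma$ and $U_n$, and write $y=w/N$ with $w\in\Lambda$. The condition $y\in U_{-3-n}$ becomes $\deg Q(w)\leq 2d-3-n$. Summing over the classes $v\in W$ with $Q(v)\equiv\beta\pmod N$, and using Lemmas~\ref{lem:ball} and~\ref{lem:lattice}, we find that
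\begin{equation}\label{eq:one}
\#\{x\in\Lambda\cap U_n:\ Q(x)\equiv\beta \ (\mathrm{mod}\ N)\}
=q^{\lfloor (3n+5-5d)/2\rfloor}\sum_{\substack{w\in\Lambda\\ \deg Q(w)\leq 2d-3-n}}T(w),
\end{equation}
where
\[
T(w):=\sum_{\substack{v\in W\\ Q(v)=\beta}}\psi(b(v,w)).
\]

The norm form takes each non-zero value $q^d+1$ times. Hence
\begin{equation}\label{eq:T0}
T(0)=q^d+1,
\end{equation}
and $\sum_{v\in W}\psi(sQ(v))=-q^d$ for each $s\in(A/N)^\times$.

Suppose that $w\neq 0$ occurs in \eqref{eq:one}. Then $Q(w)\neq 0$ because $\B$ is a division algebra, and $\deg Q(w)<d$ because $n\geq d-2$. So $Q(w)$ is coprime to $N$, and $w$ has non-zero image in $W$. By orthogonality we have
\[
T(w)=q^{-d}\sum_{s\in A/N}\psi(-s\beta)\sum_{v\in W}\psi\big(sQ(v)+b(v,w)\big).
\]
The term $s=0$ vanishes. For $s\neq 0$ we complete the square:
\[
sQ(v)+b(v,w)=sQ\Big(v+\frac{w}{2s}\Big)-\frac{Q(w)}{4s}.
\]
This gives
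\begin{equation}\label{eq:Tw}
T(w)=-\sum_{s\in(A/N)^\times}\psi\Big(-s\beta-\frac{Q(w)}{4s}\Big)=-\Kl\Big(\frac{\beta Q(w)}{4};N\Big).
\end{equation}

If $m$ is coprime to $N$, then $Nm$ is not a square in $K$, so the elements $x\in R$ with $x^2=Nm$ are exactly the $x\in\Lambda$ with $Q(x)=m$. We now take $R=R_i$ in \eqref{eq:one}, divide by $w_i$, and sum over $i$. By Proposition~\ref{prop:eichler}, the left side becomes the left side of Theorem~\ref{thm:sum}. By \eqref{eq:T0} and the mass formula, the terms with $w=0$ contribute
\[
(q^d+1)\cdot\frac{q^d-1}{q^2-1}=M_d
\]
to the sum on the right. By \eqref{eq:Tw}, the terms with $Q(w)=m\neq0$ contribute $-H(Nm)\Kl(\beta m/4;N)$. This proves Theorem~\ref{thm:sum}.

\section{Deduction of Theorem~\ref{thm:sqrt}}\label{sec:sqrt}
Call $D\in A$ \emph{good} if it is square-free and imaginary and $\ell\nmid h(D)$. Thus $B_\ell(k)$ counts the good polynomials of degree $k$. The next lemma is what we use from Theorem~\ref{thm:sum}.

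\begin{lemma}\label{lem:key}
Suppose that $\ell\neq p$, that $\ell\nmid M_d$, and that $-1\leq y<d$. Let $N$ be a prime of degree $d$ which divides no good polynomial of degree at most $d+y$. Then for every $\beta$ coprime to $N$ there is an $m\equiv\beta\pmod N$ with $\deg m\leq 2d-3-y$ such that
\[
Nm=D_0f^2,
\]
where $D_0$ is good, $N\mid D_0$, and $f$ is monic.
\end{lemma}

\begin{proof}
Suppose that $m$ is coprime to $N$ and that $\ell\nmid H(Nm)$. Write $Nm=D_0f^2$ with $D_0$ square-free and $f$ monic. Then $N\mid D_0$, and $D_0$ is good by \eqref{eq:div}. The hypothesis on $N$ therefore implies that $\ell\mid H(Nm)$ for all non-zero $m$ of degree at most $y$.

Take $n=2d-3-y$ in Theorem~\ref{thm:sum}, and reduce modulo a prime of $\Z[1/p,\zeta_p]$ above $\ell$. The right side reduces to a power of $q$ times $M_d$, which is non-zero. So some term $H(Nm)$ on the left is prime to $\ell$, and this $m$ has the required form.
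\end{proof}

Let $N$ be a prime of degree $d$, where $\ell\nmid M_d$, and take $y=d-2$ and $\beta=1$. Either $N$ divides a good polynomial of degree at most $2d-2$, or Lemma~\ref{lem:key} shows that it divides one of degree at most $2d-1$. This is the first assertion of Theorem~\ref{thm:sqrt}.

A polynomial of degree less than $2d$ has at most one prime factor of degree $d$, so
\[
\sum_{k<2d}B_\ell(k)\geq\pi(d).
\]
By \eqref{eq:coprime} we may take $d$ to be one of $\lfloor n/2\rfloor-1$ and $\lfloor n/2\rfloor$. The second assertion then follows from \eqref{eq:primes}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first show that a shortage of good polynomials in small degrees forces an abundance of them in larger degrees.

\begin{proposition}\label{prop:alt}
Suppose that $\ell\neq p$, that $d\geq 3$, that $\ell\nmid M_d$, and that $0\leq y<d$. Set $r:=3d-3-y$. Then at least one of the following inequalities holds:
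\begin{align}
\sum_{k=d}^{d+y}B_\ell(k)&\geq\frac{q^d}{4d},\label{eq:low}\\
\sum_{k=d}^{r}B_\ell(k)\,q^{(r-k)/2}&\geq\frac{q^{2d}}{15d}.\label{eq:high}
\end{align}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:low} fails. Since $d+y<2d$, each good polynomial of degree at most $d+y$ has at most one prime factor of degree $d$. By \eqref{eq:primes}, at least $q^d/(4d)$ primes $N$ of degree $d$ satisfy the hypothesis of Lemma~\ref{lem:key}.

For each of these $N$, and each of the $q^d-1$ classes $\beta$, the lemma provides a polynomial $D=Nm$ of degree at most $r$. For fixed $N$, different classes give different polynomials. Since $r<3d$, a given $D$ arises from at most two primes $N$. So the number of distinct $D$ is at least
\[
\frac12\cdot\frac{q^d}{4d}\cdot(q^d-1)\geq\frac{q^{2d}}{10d}.
\]

Each $D$ has the form $D_0f^2$, where $D_0$ is good of some degree $k$ with $d\leq k\leq r$, and $f$ is monic of degree at most $(r-k)/2$. Since $q\geq3$, there are fewer than $\frac32q^{(r-k)/2}$ choices for $f$. This gives \eqref{eq:high}.
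\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\ell\neq p$]
By \eqref{eq:coprime} we may choose $d\in\{n,n+1\}$ with $\ell\nmid M_d$. Let $y:=\lfloor d/3\rfloor$ and $r:=3d-3-y$. Then
\[
d+y\leq\frac{4d}{3}\leq 3n\qquad\text{and}\qquad r\leq\frac{8d-7}{3}\leq 3n.
\]
If the theorem were false, we would have $B_\ell(k)<q^{3k/4}/(10d)$ for $d\leq k\leq 3n$. Since $q\geq 3$, the left side of \eqref{eq:low} would then be less than
\[
\frac{q^{d}}{10d}\cdot\frac{1}{1-3^{-3/4}}<\frac{q^d}{5d},
\]
and the left side of \eqref{eq:high} would be less than
\[
\frac{q^{3r/4}}{10d}\cdot\frac1{1-3^{-1/4}}\leq\frac{q^{2d}}{10d}\cdot\frac{3^{-7/4}}{1-3^{-1/4}}<\frac{q^{2d}}{16d}.
\]
This contradicts Proposition~\ref{prop:alt}.
\end{proof}

The power of $q$ in Theorem~\ref{thm:sum} prevents us from arguing in the same way modulo $p$. Instead we use the fact that modulo $p$ the class number is a polynomial of low degree in the coefficients of $D$.

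\begin{proof}[Proof of Theorem~\ref{thm:main} when $\ell=p$]
Let $g$ be the even member of $\{n,n+1\}$, and set $r:=2g+1$, so that $2n+1\leq r\leq 3n$. For monic $D$ of odd degree define
\[
L(u,D):=\sum_{a\text{ monic}}\leg Da u^{\deg a}.
\]
Suppose that $\deg D=r$, and write $D=D_0f^2$ with $f$ monic and $D_0$ square-free of degree $2g_0+1$. Then $g=g_0+\deg f$, and
\begin{equation}\label{eq:Lfac}
L(u,D)=L(u,D_0)\prod_{P\mid f}\left(1-\leg{D_0}{P}u^{\deg P}\right).
\end{equation}
Here $L(u,D_0)$ is the numerator of the zeta function of $y^2=D_0(t)$, so $L(1,D_0)=h(D_0)$. By the functional equation, its coefficient at $u^j$ is divisible by $q$ for $j>g_0$ \cite[Ch.~5]{Rosen}. It follows from \eqref{eq:Lfac} that $L(u,D)$ has degree at most $g$ modulo $p$. The image of the integer $L(1,D)$ in $\F_q$ is therefore
\[
\Phi(D):=\sum_{\substack{a\text{ monic}\\ \deg a\leq g}}\Big(\prod_{a(\alpha)=0}D(\alpha)\Big)^{(q-1)/2},
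\]
where the roots of $a$ are taken with multiplicity.

The function $\Phi$ is a polynomial over $\F_q$, of degree at most $g(q-1)/2$, in the $r$ non-leading coefficients of $D$. We have $\Phi(t^r)=L(1,t)=1$. By Lemma~\ref{lem:RM}, there are at least
\[
q^{r-g/2}=q^{(3r+1)/4}
\]
monic polynomials $D$ of degree $r$ with $\Phi(D)\neq0$. For each of them, \eqref{eq:Lfac} shows that $D_0$ is good.

We sort these polynomials by the odd integer $k=\deg D_0$. Since $n\leq (r-1)/2$, the number with $k<n$ is at most
\[
\sum_{\substack{k<n\\ k\text{ odd}}}q^{k}\,q^{(r-k)/2}<\frac32\,q^{(r+n-1)/2}\leq\frac32\,q^{(3r-3)/4}\leq\frac12\,q^{(3r+1)/4}.
\]
If the theorem were false, then the number with $k\geq n$ would be at most
\[
\frac1{10}\sum_{\substack{k\leq r\\ k\text{ odd}}}q^{3k/4}\,q^{(r-k)/2}<\frac{q^{3r/4}}{10\,(1-3^{-1/2})}<\frac14\,q^{3r/4}.
\]
These two bounds add up to less than $q^{(3r+1)/4}$, which is a contradiction.
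\end{proof}

\end{document}
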